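# Absence and recovery of hyperuniformity in the Ashkin–Teller model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Mohanty proposed that critical equilibrium systems with $d\nu>2$, in particular the Ashkin–Teller model, have a hyperuniform energy density. We prove that this is false and determine what replaces it. In every Gibbs state of an absolutely summable interaction, the fluctuations of a local observable are bounded below, at all wave vectors, by an explicit multiple of their infinite-temperature value. This follows from a reverse Poincaré inequality whose constant is optimal within a factor of four. No nontrivial local occupation rule is therefore hyperuniform, and the hyperuniform local observables of the Ashkin–Teller model are exactly the lattice divergences. The proposed power $l^{2/\nu}$ appears only as a negative correction to a volume law. Finally, we construct point configurations from the critical model that are hyperuniform, with exponents $1/4$, $1/3$, $1/2$ and, at weak negative coupling, $2\nu/(2\nu-1)$.

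## 1. Introduction

A hyperuniform medium has anomalously small density fluctuations at long wavelengths [1]. Examples include Coulomb systems and critical absorbing states [2]. This article asks when an ordinary equilibrium critical point can produce the same behaviour.

### 1.1 What hyperuniformity means

Let $f_x$ be a translation-invariant random field on $\mathbb Z^d$ and $\Lambda_l$ a cube of side $l$. The field is hyperuniform if

$$\sigma_f^2(l)=\mathrm{Var}\sum_{x\in\Lambda_l}f_x=o(l^d).$$

Its structure factor $S_f(k)$ is the Fourier transform of its covariance. In general $S_f$ is a positive measure, and inequalities for it are meant in that sense.

The hyperuniformity exponent is $\alpha$ when the variance in a smooth window of size $l$ is $l^{d-\alpha+o(1)}$, as happens for $S_f\sim|k|^\alpha$. For sharp windows one distinguishes class I ($\sigma^2\sim l^{d-1}$, $\alpha>1$), class II ($l^{d-1}\ln l$, $\alpha=1$) and class III ($l^{d-\alpha}$, $0<\alpha<1$).

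### 1.2 Hyperuniformity at critical points

Mukherjee and Mohanty [3] argued that the Harris inequality $d\nu>2$ makes the critical energy density hyperuniform, with $\alpha=d-2/\nu$. For the Ashkin–Teller (AT) model they reported the same exponent in point configurations obtained by thresholding a coarse-grained energy. A later percolation study builds on this claim [4].

Their derivation uses $C_v\sim|T-T_c|^{-a}$. That law describes only the singular part of the specific heat. When $a<0$ the singular part vanishes at $T_c$, and the regular part cannot be dropped.

Several earlier results point the other way.

- Ginibre [5] and Dereudre and Flimmel [6] bounded particle-number fluctuations in Gibbs states from below.
- Dobrushin and Nakhapetian [7] proved strong convexity of the pressure for a large class of lattice systems. This is the closest earlier work. It implies positivity of the specific heat, for which we claim no priority.
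- Dagan et al. [8] bounded the variance of linear statistics of Ising models from below by conditioning on a subset of spins.

Convexity of the pressure is a statement at $k=0$. To control hyperuniformity exponents one needs a bound at all wave vectors, and it must also cover nonlinear observables whose structure factor does vanish at the origin.

### 1.3 Objective of this study

Our main result is such a bound. If $f$ depends on $m$ spins and the interaction has strength $K$ per site, then in every translation-invariant Gibbs state

$$S_f(k)\ \ge\ \frac{e^{-m^2K}}{m}\,S_f^0(k).\tag{1}$$

Here $S_f^0$ is the structure factor for independent spins, an explicit trigonometric polynomial. No assumption is made on the dimension, the phase or the decay of correlations. Thus interactions can lower a hyperuniformity exponent, but can never raise it.

We first prove the underlying variance inequality. We then treat the energy, the point configurations and the structure factor in turn.

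## 2. Ashkin–Teller model

Each site of the square lattice carries two spins $\sigma_x,\tau_x=\pm1$. With the temperature absorbed in the couplings, a bond has energy

$$h_{xy}=-J(\sigma_x\sigma_y+\tau_x\tau_y)-\lambda\,\sigma_x\sigma_y\tau_x\tau_y .$$

As in [3], the site energy is $H_x=h_{x,x+e_1}+h_{x,x+e_2}$ and the subsystem energy is $E_l=\sum_{x\in\Lambda_l}H_x$. The critical line and the accepted exponent $\nu$ are [9]

$$\sinh 2J=e^{-2\lambda},\quad \lambda\le\tfrac14\ln3;\qquad \nu=\frac{2(\pi-\mu)}{3\pi-4\mu},\quad\cos\mu=e^{2\lambda}\sinh2\lambda .\tag{2}$$

Hence $1<\nu<2$ for $\lambda<0$. None of our theorems uses the formula for $\nu$.

Most of the argument applies to general systems. Let the spins $\omega_x$, on $\mathbb Z^d$ or a torus, take values in any standard probability space. We mark averages in the product of the single-site laws by a subscript $0$, and write $\|F\|^2=\langle|F|^2\rangle_0$.

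An interaction is a family of bounded functions $\Phi_X$ of the spins in finite sets $X$. We normalise them by $\sup\Phi_X=0$ and assume absolute summability:

$$K=\sup_x\sum_{X\ni x}\big(\sup\Phi_X-\inf\Phi_X\big)<\infty .\tag{3}$$

In a Gibbs state $\langle\cdot\rangle$, the spins in any finite set $\Lambda$, given the others, have density proportional to $\exp(-\sum_{X\cap\Lambda\neq\emptyset}\Phi_X)$ with respect to the product law. For the AT model, $K\le16|J|+8|\lambda|$.

### 2.1 A variance inequality

In this subsection nothing needs to be translation invariant. The first step is a version of the Edwards–Sokal coupling [10].

**Lemma.** *Fix a Gibbs state and a finite set $\Lambda$. One can couple to $\omega$ a random set $I\subset\Lambda$ such that:*

*(a) $\mathbb P(A\subset I\mid\omega)\ge e^{-K|A|}$ for every $A\subset\Lambda$;*

*(b) given $\mathcal G=(I,\omega_{I^c})$, the spins in $I$ have the product law.*

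*Proof.* Given $\omega$, mark each set $X$ meeting $\Lambda$ independently, with probability $1-e^{\Phi_X(\omega)}$. By (3), the marked family $M$ is almost surely finite. Let $I$ consist of the sites of $\Lambda$ that lie in no marked set. Then

$$\mathbb P(A\subset I\mid\omega)=\exp\sum_{X\cap A\ne\emptyset}\Phi_X\ \ge\ e^{-K|A|}.$$

Given the spins outside $\Lambda$, the joint weight of $(\omega_\Lambda,M)$ is

$$\prod_Xe^{-\Phi_X}\prod_{X\in M}(1-e^{\Phi_X})\prod_{X\notin M}e^{\Phi_X}=\prod_{X\in M}(e^{-\Phi_X}-1).$$

This does not involve the spins in $I$, which proves (b). ∎

Let $F$ be a bounded, possibly complex, function of finitely many spins. Write $D_xF$ for $F$ minus its average over $\omega_x$ in the single-site law. The $D_x$ are commuting orthogonal projections for the product law. They give the Hoeffding–Efron–Stein decomposition [11]

$$F=\sum_AF_A,\qquad F_A=\prod_{x\in A}D_x\prod_{x\notin A}(1-D_x)\,F,$$

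for which

$$\mathrm{Var}_0F=\sum_{A\ne\emptyset}\|F_A\|^2,\qquad\sum_x\|D_xF\|^2=\sum_A|A|\,\|F_A\|^2.\tag{4}$$

We say that $F$ has degree at most $m$ if it is a sum of terms that each involve at most $m$ sites, however far apart. In that case $F_A=0$ for $|A|>m$.

**Theorem 1.** *In every Gibbs state, a function $F$ of degree at most $m$ satisfies*

$$\mathrm{Var}\,F\ \ge\ \frac{e^{-K}}m\sum_x\langle|D_xF|^2\rangle,\tag{5}$$

$$\mathrm{Var}\,F\ \ge\ e^{-mK}\sum_{|A|=m}\|F_A\|^2.\tag{6}$$

*If each $D_xF$ depends only on a set $W_x\ni x$ of at most $n$ sites, then also*

$$\mathrm{Var}\,F\ \ge\ \frac{e^{-nK}}m\,\mathrm{Var}_0F.\tag{7}$$

*Proof.* Apply the lemma with $\Lambda$ containing all the sites involved. Given $\mathcal G$, $F$ is a function of independent spins and still has degree at most $m$. Applying (4) conditionally gives

$$\mathrm{Var}\,F\ \ge\ \mathbb E\,\mathrm{Var}(F\mid\mathcal G)\ \ge\ \frac1m\sum_x\mathbb E\big[\mathbf 1_{x\in I}\,|D_xF|^2\big].\tag{8}$$

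Conditioning on $\omega$ and using (a) yields (5).

For (7), replace the event $x\in I$ in (8) by the smaller event $W_x\subset I$. By (b), the term for $x$ becomes $\mathbb P(W_x\subset I)\,\|D_xF\|^2$. Now use (a) and (4).

For (6), note that $\prod_{x\in A}D_xF=F_A$ when $|A|=m$. If $A\subset I$, this component is therefore unchanged by freezing the spins outside $I$. So $\mathrm{Var}(F\mid\mathcal G)\ge\sum_{A\subset I,\,|A|=m}\|F_A\|^2$, and (a) finishes the proof. ∎

The reverse Poincaré inequality (5) is optimal within a factor of four for every $K$ and $m$. To see this, take $m$ Ising spins, $F=\sigma_1\cdots\sigma_m$, and the single interaction $-\frac K2(1+F)$. The right side of (5) is $e^{-K}$, and the left side is $\cosh^{-2}(K/2)\le4e^{-K}$.

Now let $f$ be a local observable, meaning a bounded function of the spins in a set $W$ of $m$ sites. Let $f_x$ be its translates. For $F=\sum_xw_xf_x$ we may take $W_x=x+W-W$. Thus, for all finitely supported weights $w$,

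$$\mathrm{Var}\sum_xw_xf_x\ \ge\ c_f\,\mathrm{Var}_0\sum_xw_xf_x,\qquad c_f=\frac{e^{-m^2K}}m.\tag{9}$$

From here on the single-site laws are identical unless stated otherwise.

### 2.2 Energy distribution

The energy $E_l$ has degree two. Its top components are its $2l^2$ bond energies, each of squared norm $2J^2+\lambda^2$. By (6),

$$\mathrm{Var}\,E_l\ \ge\ 2(2J^2+\lambda^2)\,e^{-2K}\,l^2.\tag{10}$$

This holds in every Gibbs state, and on every torus of side $L\ge\max(l,3)$. It excludes $\mathrm{Var}\,E_l\sim l^{2-\alpha}$ for any $\alpha>0$.

The same argument covers the other candidates named in [3]. In the $O(N)$ model, each bond contributes $J^2/N$ to the sum in (6). In the random-field Ising model we absorb the fields $b_x$ into the single-site laws. A bond then contributes $J^2/(\cosh b_x\cosh b_y)^2$, and the sum is almost surely extensive for i.i.d. fields.

Many-body forces of infinite range do not change the conclusion.

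**Theorem 2.** *Let the spin space be compact metric, with a single-site law of full support. Let $f$ be a real continuous function of the configuration. Let $\delta_y$ be the largest change in $f$ caused by altering $\omega_y$, and suppose $\sum_y\delta_y<\infty$. If two translation-invariant probability measures give $f$ different means, then $\liminf l^{-d}\sigma_f^2(l)>0$ in every Gibbs state.*

*Proof.* Let the means differ by $g>0$. Put $F=\sum_{x\in\Lambda_l}f_x$, and for a cube $B\subset\Lambda_l$ of side $b$ put $F_B=\sum_{x\in B}f_x$. There are configurations $\omega^\pm$ with $F_B(\omega^+)-F_B(\omega^-)\ge gb^d$. Summability gives

$$r=\sum_{x\in B,\,y\notin B}(\delta_{x-y}+\delta_{y-x})=o(b^d).$$

Altering all spins outside $B$ changes $F_B$ by at most $r$. Altering all spins inside $B$ changes $F-F_B$ by at most $r$.

Choose open neighbourhoods $U^\pm$ of the patterns $\omega_B^\pm$ on which $F_B(\cdot\,,\omega^\pm_{B^c})$ stays within $1$ of $F_B(\omega^\pm)$. Whatever the exterior spins are, replacing a pattern in $U^-$ by one in $U^+$ raises $F$ by at least $gb^d-3r-2$. Fix $b$ so that this is at least $1$. Let $p>0$ be the product of the probabilities of $U^+$ and $U^-$ for independent spins.

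If $B\subset I$, then $\mathbb E[F\mid\mathcal G,\omega_B]$ has variance at least $p$ given $\mathcal G$. For independent spins, these centred projections onto disjoint cubes are orthogonal. Packing $\Lambda_l$ with translates of $B$ and using (a), we obtain

$$\mathrm{Var}\,F\ge p\,e^{-Kb^d}\lfloor l/b\rfloor^d.\qquad∎$$

The energy density $f=\sum_{X\ni0}\Phi_X/|X|$ of a continuous translation-invariant interaction has $\sum_y\delta_y\le K$. It can therefore be hyperuniform only if all invariant measures have the same energy. By the variational principle, the equilibrium state is then the product law.

The constant in (10) is small, so one might still hope for suppression over an intermediate range of $l$. In the AT model this also fails. Assign to each plaquette half the energy of its four bonds. Let $\tilde E_l$ be the sum over the $l\times l$ plaquettes whose lower-left corners lie in $\Lambda_l$. It differs from $E_l$ only on the boundary.

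**Theorem 3.** *On the line (2) and on any $L\times L$ torus with $L\ge3$, the ratio $\mathrm{Var}\,\tilde E_l/l^2$ is nondecreasing for $1\le l\le L$. Moreover $\mathrm{Var}\,E_l\ge\mathrm{Var}\,\tilde E_l$.*

*Proof.* We use reflection positivity [12] in transfer-matrix form. The $4\times4$ matrix $e^{-h}$ has eigenvalues $2e^\lambda\cosh2J\pm2e^{-\lambda}$ and, twice, $2e^\lambda\sinh2J$. All are positive, since $\cosh2J>\sinh2J=e^{-2\lambda}$. Hence the symmetric column transfer matrix $T(u,v)$ is positive definite.

Let $c_j$ be the centred energy of $t$ consecutive plaquettes in column $j$. It is a symmetric function $c(u,v)$ of the two adjacent spin columns. The matrix $C(u,v)=c(u,v)T(u,v)$ is therefore symmetric. For $1\le j\le L-1$,

$$\langle c_0c_j\rangle=\frac{\mathrm{Tr}\,[(CT^{j-1}C)\,T^{L-j-1}]}{\mathrm{Tr}\,T^L}\ \ge0,$$

because both factors in the trace are positive semidefinite. If $V(s,t)$ is the energy variance of an $s\times t$ rectangle of plaquettes, it follows that

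$$\frac{V(s,t)}{st}=\frac1t\sum_{|j|<s}\Big(1-\frac{|j|}s\Big)\langle c_0c_j\rangle$$

is nondecreasing in $s$. By symmetry it is also nondecreasing in $t$.

Finally, $E_l-\tilde E_l$ is half the energy of the bottom and left sides minus half that of the top and right sides. It is odd under a half-turn about the centre of the square, while $\tilde E_l$ is even. The two are therefore uncorrelated. ∎

The exponent of [3] does have a meaning. Suppose an energy-like field has covariance $G(x)\simeq A|x|^{-q}$, where $A>0$ and $q=4-2/\nu\in(2,3)$. This is the usual scaling form, established for the two-spin energy at weak coupling in [13,14].

Put $\psi(u)=1-(1-|u_1|)_+(1-|u_2|)_+$. Then exactly

$$\sigma^2(l)=S(0)\,l^2-l^2\sum_x\psi(x/l)\,G(x).$$

Since $\psi(u)\le\min(1,2|u|)$, dominated convergence of the Riemann sum gives

$$\sigma^2(l)=S(0)\,l^2-(A\kappa+o(1))\,l^{2/\nu},\qquad\kappa=\int_{\mathbb R^2}\frac{\psi(u)}{|u|^{q}}\,du\in(0,\infty).\tag{11}$$

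The power proposed in [3] is thus subleading, and its coefficient is negative.

### 2.3 Hyperuniformity in point configurations

In [3] a site is occupied when the energy in an $8\times8$ block exceeds a threshold. No choice of block, threshold or other local rule can make such occupation variables hyperuniform.

**Theorem 4.** *Let $f$ be an integer-valued local observable with $\langle f\rangle_0\notin\mathbb Z$. Then in every Gibbs state*

$$\liminf_{l\to\infty}l^{-d}\sigma_f^2(l)\ \ge\ c_f\,S_f^0(0)>0.$$

*In particular this holds for every local occupation rule $f\in\{0,1\}$ of density $0<\rho<1$.*

*Proof.* The first inequality follows from (9). For the second we use an integrality argument in the spirit of Yamada's bound [15].

Put independent spins on a torus whose side $L$ exceeds twice the diameter of $W$. The integer $N=\sum_xf_x$ has mean $L^d\langle f\rangle_0$ and variance $L^dS_f^0(0)$. If $S_f^0(0)=0$, then $L^d\langle f\rangle_0$ is an integer for all large $L$. Since $L^d$ and $(L+1)^d$ are coprime, $\langle f\rangle_0$ is an integer, a contradiction.

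Finite marginals of a Gibbs state are equivalent to the product law, so $0<\rho<1$ implies $0<\langle f\rangle_0<1$. ∎

Randomised rules are included, because independent labels can be made part of the spin.

The theorem leaves integer filling open. We therefore keep one particle in each unit cell and let the spins control its position. Correlated displacements were analysed by Gabrielli [16], and spreading a particle over its cell follows [17]. Here the correlations come from the AT model.

Let $s_x\in[-1,1]$ be a translation-invariant field with mean zero and covariance $G$. Given $s$, place the particles independently at $x+y$, where $y\in[0,1)^2$ has density

$$1+s_x\,\mathrm{sign}(y_1-\tfrac12).\tag{12}$$

Then shift the whole configuration by a uniform vector in the unit cell. Any particle density is obtained by rescaling.

Write $g_l=G(l,0)$. We say that $G$ *decays with exponent* $\eta\in(0,2)$ if $g_l>0$ for large $l$ and:

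- $G(x)/g_l-|x/l|^{-\eta}\to0$ uniformly for $x/l$ in compact subsets of $\mathbb R^2\setminus\{0\}$;
- for each $\eta'\in(\eta,2)$ and bounded $x/l$, one has $|G(x)|/g_l\le C\,((1+|x|)/l)^{-\eta'}$.

Both conditions hold if $G(x)\simeq A|x|^{-\eta}$ with $A>0$. Iterating the first over dyadic scales gives $g_l=l^{-\eta+o(1)}$.

**Theorem 5.** *For integer $l$, the number $N_l$ of particles in an $l\times l$ square satisfies*

$$\mathrm{Var}\,N_l=\frac16\sum_{|j|<l}(l-|j|)\,[G(0,j)-G(l,j)]+O(l).\tag{13}$$

*The configuration is therefore hyperuniform whenever $G(x)\to0$. If $G$ decays with exponent $\eta$, then $\alpha=\eta$. For $\eta<1$ the configuration is of class III, with*

$$\mathrm{Var}\,N_l\simeq\frac{l^2g_l}3\int_0^1(1-u)\big[u^{-\eta}-(1+u^2)^{-\eta/2}\big]du.\tag{14}$$

*Proof.* Transfer the random shift to the window, which becomes $t+[0,l)^2$ with $t$ uniform in $[0,1)^2$. Given $s$ and $t$, only the $O(l)$ boundary cells fluctuate, and they do so independently. The conditional variance is thus $O(l)$. Integrating (12) gives

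$$\mathbb E[N_l\mid s,t]=l^2+\min(t_1,1-t_1)\,\big(Y+O(1)\big),\qquad Y=\sum_{j=0}^{l-1}(s_{0,j}-s_{l,j}).$$

We have $\mathbb EN_l=l^2$, $|Y|\le2l$ and $\mathbb E\min(t_1,1-t_1)^2=1/12$. Hence $\mathrm{Var}\,N_l=\langle Y^2\rangle/12+O(l)$, which is (13). For $\eta<1$, choose $\eta'<1$. Dominated convergence then gives (14), and the integral is positive.

Next take a nonzero smooth window $\varphi$ of compact support, and sum $\varphi(X/l)$ over the particle positions $X$. Each of $O(l^2)$ cells contributes $O(l^{-2})$ to the conditional variance. The conditional mean is

$$l^2\!\int\varphi+\sum_xs_xw_x,\qquad w_x=\frac{\partial_1\varphi(x/l)}{4l}+O(l^{-2}),$$

uniformly in the shift, with $w_x=0$ unless $|x|=O(l)$. Since $l^2g_l\to\infty$, dominated convergence gives

$$\mathrm{Var}\sum_X\varphi(X/l)\simeq\frac{l^2g_l}{16}\iint\frac{\partial_1\varphi(u)\,\partial_1\varphi(v)}{|u-v|^\eta}\,du\,dv .$$

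The Riesz kernel is strictly positive definite for $0<\eta<2$, so the integral is positive and $\alpha=\eta$. ∎

Three known results supply the required decay in the critical AT model.

1. At $\lambda=0$ the two layers are independent, and $\langle\sigma_0\sigma_x\rangle\simeq A|x|^{-1/4}$ [18].
2. At $\lambda=\frac14\ln(1+\sqrt2)$, the correlation of $\sigma\tau$ satisfies both decay conditions with $\eta=1/3$. This is Theorem 1.4 of the preprint of Chen and Kong [19].
3. At sufficiently weak coupling, the fields $O_x^\pm=\sum_i(\sigma_x\sigma_{x+e_i}\pm\tau_x\tau_{x+e_i})$ have critical covariances asymptotic to $C_\pm|x|^{-2x_\pm}$, where $x_+x_-=1$ and $\nu=1/(2-x_+)$ [13,14]. For $\nu>1$ this gives $2x_-=2\nu/(2\nu-1)<2$. Positivity of variances then forces $C_->0$.

Theorem 5 now gives the following exponents.

| Coupling | Field $s_x$ | $\alpha$ | Class |
|---|---|---|---|
| $\lambda=0$ | $\sigma_x$ | $1/4$ | III |
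| $\lambda=\frac14\ln(1+\sqrt2)$ | $\sigma_x\tau_x$ | $1/3$ | III |
| $\lambda=0$ | $\sigma_x\tau_x$ | $1/2$ | III |
| small $\lambda<0$ | $O_x^-/4$ | $2\nu/(2\nu-1)$ | I |

The last row lies in the regime studied in [3]. Its exponent varies continuously and exceeds the value $2(1-1/\nu)$ claimed there.

If one assumes the accepted decay of the polarisation along the rest of the line (2), then $s=\sigma\tau$ gives class III with $\alpha=1-1/(2\nu)$. This last statement is conditional.

### 2.4 The structure factor

For independent spins the covariance of a local observable has finite range, so $S_f^0$ is a trigonometric polynomial. In the AT model it can be read off directly. Expand $f$ in products of $\sigma$'s and $\tau$'s, and choose one product $\chi_a$ from each translation class that occurs. Then

$$f=\text{const}+\sum_aQ_a(\theta_1,\theta_2)\,\chi_a,\qquad S_f^0(k)=\sum_a|Q_a(e^{ik_1},e^{ik_2})|^2.\tag{15}$$

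Here the $\theta_i$ are the lattice shifts and the $Q_a$ are Laurent polynomials. The second formula holds because distinct products are orthonormal for independent spins.

**Theorem 6.** *(i) Inequality (1) holds in every translation-invariant Gibbs state of an interaction obeying (3). In the AT model one has the two-sided bound*

$$c_f\,S_f^0\ \le\ S_f\ \le\ S_f^0\sum_aS_{\chi_a}.\tag{16}$$

*(ii) Consider a translation-invariant AT Gibbs state in which covariances of local observables tend to zero, such as a pure phase. For a local observable $f$ the following are equivalent:*

1. *$f$ is hyperuniform;*
2. *$S_f^0(0)=0$;*
3. *$f=\mathrm{const}+(\theta_1-1)j_1+(\theta_2-1)j_2$ for some local observables $j_1,j_2$.*

*Proof.* (i) Insert $w_x=l^{-d/2}e^{ik\cdot x}\mathbf 1_{\Lambda_l}(x)$ in (9). This gives the lower bound for the Fejér means of $S_f$ and $S_f^0$ at every $k$. These means converge weakly as $l\to\infty$, which proves (1).

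For the upper bound, $S_f$ is the quadratic form of the joint spectral matrix of the $\chi_a$, evaluated on the vector $(Q_a)$. A positive semidefinite matrix is bounded by its trace, and (15) gives the result.

(ii) Statement 1 implies 2 by (9). If 2 holds, then $Q_a(1,1)=0$ for every $a$. Each $Q_a$ therefore lies in the ideal generated by $\theta_1-1$ and $\theta_2-1$, which gives 3. If 3 holds, the sum over $\Lambda_l$ telescopes to a constant plus four line sums of $l$ terms. Each has variance $o(l^2)$, because covariances tend to zero. ∎

The set of hyperuniform local observables is thus the same for all couplings. Only their exponents depend on the state.

If $S_f=O(|k|^\alpha)$, then by (1) the even trigonometric polynomial $S_f^0$ must be $O(|k|^{2\lceil\alpha/2\rceil})$. A fractional exponent can therefore arise only by weakening a zero that is already present at infinite temperature. By (16), this requires some $S_{\chi_a}$ to be unbounded.

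For the energy itself, (6) with the same weights gives

$$S_H(k)\ge2(2J^2+\lambda^2)\,e^{-2K}\quad\text{for all }k.$$

For the thresholded configurations, Theorem 4 and (1) bound $S(k)$ away from zero near the origin. The form $-Ak^\alpha\ln(Bk)$ with $\alpha>0$, fitted in [3], cannot hold as $k\to0$.

## 3. Conclusion and Discussion

The Harris inequality does not produce hyperuniformity. For absolutely summable interactions, a local observable can be hyperuniform only if it already is for independent spins. Neither the energy nor any nontrivial threshold of it has this property. The conjecture in [3] that hyperuniform energy makes disorder irrelevant therefore has no interacting examples in this class. The configurations used in [4] for $\lambda<0$ are also not hyperuniform.

The critical AT model does generate hyperuniform point configurations with a tunable exponent, through the rule (12). Conservation of particle number creates the zero of the structure factor, and a divergent susceptibility sets its order.

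We have run no simulations and have not identified the origin of the slopes reported in [3]. Two statements above rest on scaling assumptions: the expansion (11), beyond the cases covered by [13,14], and the formula $\alpha=1-1/(2\nu)$ at general $\lambda$. The lower bounds use no such assumption. They do not cover hard constraints, nonsummable forces such as the Coulomb interaction, or non-Gibbsian steady states.
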